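# Seven-entropic matroids are $\mathbb F_7$-representable, and a rigidity theorem for all prime alphabets

Claude

*Autonomous unpublished manuscript*

**Abstract.** We prove that a matroid is 7-entropic if and only if it is representable over $\mathbb F_7$, answering a question of Kalantari and Khazaei. This follows from a rigidity theorem for every odd prime $p$: an almost affine code whose matroid is 3-connected and not near-regular is linear, up to relabelling, as soon as its $U_{2,5}$- and $U_{3,5}$-minors are. Hence, for every prime $p$, a matroid with neither of these minors is $p$-entropic exactly when it is $\mathbb F_p$-representable. Over five symbols, every entropic representation of a 3-connected matroid with at least four elements is itself linear.

## 1. Introduction

A matroid $M=(E,r)$ is *$q$-entropic* if there are random variables $(X_e)_{e\in E}$ on $q$-element alphabets with $H(X_Z)=r(Z)\log q$ for all $Z\subseteq E$. Equivalently [Ma, AS], $M$ has a $q$-ary *(almost affine) code*: a set $\Omega\subseteq\prod_e Q_e$, with $|Q_e|=q$, whose projections satisfy $|\Omega_Z|=q^{r(Z)}$. Every $\mathbb F_q$-representable matroid is $q$-entropic.

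**Previous results.** The converse holds for $q=2,3$ (Beimel and Chor [BC]), for $q=4$ (Kalantari and Khazaei [KK4]; Beimel, Ben-Efraim, Farràs and Moya [BBFM]), and for $q=5$ (Kalantari and Khazaei [KK5]). The 6-entropic matroids are the regular ones [BBFM]. The converse fails for $q=9$ [SA].

Abbe and Spirkl [AS] raised the problem for all primes, and [KK5] states the case $q=7$ as open. The proof in [KK5] rests on the linearity of all 5-ary codes for $U_{2,4}$, which fails over seven symbols [KO].

**Definitions.** In a code, the values on an independent set can be prescribed arbitrarily, and the values on $Z$ determine those on $\mathrm{cl}(Z)$. Keep the words that agree with a given word on $J$, and erase the coordinates in $I\cup J$. The result is a code for $M/J\backslash I$, called a *minor* of $\Omega$. Fixing the single coordinate $e$ gives a *section at $e$*.

Let $p$ be prime. A $p$-ary code is *linear* if some labellings (bijections) $Q_e\to\mathbb F_p$ make it an affine subspace. Its matroid is then $\mathbb F_p$-representable. A code is *tame* if all its minors with matroid $U_{2,5}$ or $U_{3,5}$ are linear. Both properties pass to minors. A matroid is *near-regular* if it is representable over every field other than possibly $\mathbb F_2$.

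**New results.**

**Theorem 1.** *A matroid is 7-entropic if and only if it is $\mathbb F_7$-representable.*

**Theorem 2.** *Let $p$ be an odd prime.*

1. *A tame $p$-ary code whose matroid is 3-connected and not near-regular is linear.*
2. *The matroid of every tame $p$-ary code is $\mathbb F_p$-representable.*
3. *A matroid with no $U_{2,5}$- or $U_{3,5}$-minor, for example any ternary matroid, is $p$-entropic if and only if it is $\mathbb F_p$-representable.*

**Theorem 3.** *Let $M$ be 3-connected with at least four elements. Every 5-ary code for $M$ is linear. Every 7-ary code for $M$ is linear, except possibly when $M$ is near-regular but not regular.*

Theorem 3 strengthens the main theorem of [KK5], since it linearizes the given random variables themselves. The matroid $U_{2,4}$ shows that an exception is needed for seven symbols. We do not settle $q=8$, or the unrestricted problem for primes $p\ge 11$.

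We show that linearity passes through 3-connected single-element extensions and coextensions (Section 4), and then prove it for the excluded minors of the near-regular matroids (Sections 5 and 6). The induction is in the spirit of Whittle's stabilizers [W]. Excluded minors were used for this problem in [AS, KK4].

Throughout, $p$ is an odd prime and codes are $p$-ary. Matroid terminology follows [Ox].

## 2. Quoted results

**(F1)** (Seymour [Se].) Any two elements of a 3-connected non-binary matroid lie in a common $U_{2,4}$-minor.

**(F2)** (Whittle [W]; see [Co, Theorem 1].) A 3-connected non-binary matroid $N$ of rank at least 4 has at least two elements $g$ such that $\mathrm{si}(N/g)$ is 3-connected and non-binary.

**(F3)** (Seymour's Splitter Theorem [Ox, Chapter 12].) Let $N$ be a 3-connected minor of a 3-connected matroid $M$, with $|E(N)|\ge4$. If $N$ is a wheel (whirl), assume that $M$ has no larger wheel (whirl) minor. Then there are 3-connected matroids $M_0\cong N,M_1,\dots,M_n=M$, each a single-element deletion or contraction of the next. Here $U_{2,4}$ is the rank-2 whirl.

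**(F4)** (Hall, Mayhew and van Zwam [HMZ].) Put $M_8=AG(2,3)\backslash e$. The excluded minors for near-regular matroids are
$$U_{2,5},\ U_{3,5},\ F_7,\ F_7^*,\ F_7^-,\ (F_7^-)^*,\ P_8,\ M_8,\ M_8^*,\ \Delta_T(M_8),$$
where $\Delta_T$ is a $\Delta$–$Y$ exchange on a triangle. All ten are 3-connected, and none is a wheel or whirl.

**(F5)** (Galois, Burnside, Guralnick [Gu]; see [JZ].) A solvable transitive group of degree $p$ is conjugate to a subgroup of $AGL_1(p)$. A non-solvable one has a simple 2-transitive socle $S$. This is $A_p$, or $PSL_2(11)$ or $M_{11}$ with $p=11$, or $M_{23}$, or $PSL_d(s)$ on projective points or hyperplanes. The group $S$ has at most two inequivalent transitive actions of degree $p$.

Consequently, the stabilizer in $S$ of two points $a,b$ fixes a third point only when $S=PSL_d(2)$, $d\geq3$, acts on nonzero vectors. That point is then $a+b$. Indeed, $A_p$, $M_{11}$ and $M_{23}$ are 3-transitive. For $PSL_2(11)$ the remaining orbits have sizes 3 and 6. For $PSL_d(s)$ they are the rest of the line $ab$ and the complement of that line.

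**(F6)** (Kokkala, Krotov and Östergård [KKO]; see also [KO, Section 1].) For $p=5,7$, all codes for $U_{2,5}$ and $U_{3,5}$, that is, all $(5,2)_p$ and $(5,3)_p$ MDS codes, are linear. So are all 5-ary codes for $U_{2,4}$. In particular, every 5-ary or 7-ary code is tame.

For general $p$, (F5) uses the classification of finite simple groups; for $p\le7$ it is classical. Fact (F6) is a published computer-assisted classification. No new computation is used.

## 3. Elementary facts

An *affine structure* on an alphabet is a labelling up to affine maps of $\mathbb F_p$. It is determined by its group of translations.

**Lemma 4.** *If a code is linear and $e$ lies in a circuit of size at least 3, then all linearizing labellings give the same affine structure on $Q_e$.*

*Proof.* Pass to a $U_{2,3}$-minor using $e$. After affine changes, two given labellings both describe it as $z=x+y$, with $x$ the coordinate $e$. The transition maps satisfy $\gamma(x+y)=\alpha(x)+\beta(y)$. Thus $\alpha(x+1)-\alpha(x)=\beta(1)-\beta(0)$, and $\alpha$ is affine. ∎

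In particular, a linear code induces the same affine structure on $Q_e$ as any of its minors in which $e$ still lies in such a circuit.

A *Latin square* is a code for $U_{2,3}$, and a *net* is a code for $U_{2,4}$. We identify parallel coordinates, since they determine each other. An *automorphism* is a tuple of permutations of the alphabets that preserves the code. An *$e$-translation* is a non-identity automorphism that is trivial on $Q_e$.

**Lemma 5.** *Consider a Latin square or a net.*

1. *If $e$-translations exist, then together with the identity they form a group of order $p$, regular on each other alphabet.*
2. *A Latin square with an $e$-translation is linear.*
3. *A net with translations for two different coordinates is linear.*

*Proof.* (1) Suppose an automorphism is trivial on $Q_e$ and fixes a symbol of another alphabet. It fixes the $p$ words containing that symbol. It is therefore trivial on a third alphabet, and so fixes every word. Thus the group acts semiregularly on each alphabet other than $Q_e$.

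(2) Label the other two alphabets so that the translation adds 1 to both. The symbols of $Q_e$ then correspond to the values of their difference.

(3) The two groups are normal in the automorphism group and intersect trivially. They generate a group $\mathbb F_p^2$ acting regularly on the words. Each coordinate gives an invariant partition of the words, which must be the coset partition of a subgroup. ∎

The next lemma is a known consequence of generalized associativity (see [Ma]).

**Lemma 6.** *Every code for $M(K_4)$ is linear.*

*Proof.* Write the triangles as $s_1a_1s_2$, $s_2a_2s_3$, $s_1a_3s_3$ and $a_1a_2a_3$. The values of $a_1,a_2,a_3$ give families $\mathcal A_1,\mathcal A_2,\mathcal A_3$ of $p$ bijections $Q_{s_1}\to Q_{s_2}$, $Q_{s_2}\to Q_{s_3}$ and $Q_{s_1}\to Q_{s_3}$. Since $\{a_1,a_2,s_1\}$ is a basis and $a_3\in\mathrm{cl}\{a_1,a_2\}$, we have $\mathcal A_2\mathcal A_1\subseteq\mathcal A_3$.

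Identify the three alphabets so that $\mathcal A_1$ and $\mathcal A_2$ contain the identity. The three families then coincide and form a group of order $p$. In suitable labellings, $s_2=s_1+a_1$, $s_3=s_2+a_2$ and $a_3=a_1+a_2$. ∎

## 4. The induction step

We first extend (F1) to pairs of points that need not belong to the matroid.

**Lemma 7.** *Let $N$ be a 3-connected non-binary spanning restriction of a matroid $N^+$, and let $W$ be an independent pair in $N^+$. There is $J\subseteq E(N)-W$ such that $J\cup W$ is a basis of $N^+$ and $N/J$ has a $U_{2,4}$-restriction.*

*Proof.* Induct on the rank. In rank 2 take $J=\emptyset$. If $\mathrm{cl}(W)$ contains two elements of $N$, then (F1) gives a $U_{2,4}$-minor $N/J\backslash I$ using both, with $J$ independent of size $r(N)-2$. This $J$ works.

Otherwise $\mathrm{cl}(W)$ contains at most one element of $N$. Then there is $g\in E(N)-\mathrm{cl}(W)$ with $\mathrm{si}(N/g)$ 3-connected and non-binary. In rank at least 4 this follows from (F2). In rank 3, use (F1) to choose a $U_{2,4}$-minor $N/g\backslash I$ containing $E(N)\cap\mathrm{cl}(W)$. Now apply induction to $\mathrm{si}(N/g)$ inside $N^+/g$, and add $g$ to the resulting set. ∎

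**Proposition 8.** *Let $M$ and $N\in\{M\backslash e,\,M/e\}$ be 3-connected, with $|E(N)|\geq4$. Put $(M',N')=(M,N)$ in the deletion case and $(M',N')=(M^*,N^*)$ in the contraction case, so that $N'=M'\backslash e$. Call a hyperplane $H$ of $N'$ special if $e\in\mathrm{cl}_{M'}(H)$.*

*Let $\Omega$ be a code for $M$. Assume that $\Omega\backslash e$ is linear in the deletion case, and that every section $\Omega^t$ at $e$ is linear in the contraction case. Then $\Omega$ is linear under either of these hypotheses:*

*(i) $N$ is non-binary and $\Omega$ is tame.*

*(ii) No element of $N'$ lies in all special hyperplanes, and in every $\mathbb F_p$-representation of $N'$ their spans meet in dimension at most 1.*

*Proof.* **Step 1: common labellings in the contraction case.** Let $C$ be a circuit of $N$, so $|C|\ge3$. Call $C$ *balanced* if it is a circuit of $M$, or equivalently if $E(N)-C$ is special. Each projection $\Omega^t_C$ has $p^{|C|-1}$ words. If $C$ is balanced, they all equal $\Omega_C$. Otherwise $C$ is independent in $M$, so these $p$ projections are pairwise disjoint.

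We claim that the affine structure induced by $\Omega^t$ on $Q_g$ does not depend on $t$. If $g$ lies in a balanced circuit, this follows from Lemma 4. Under (ii), every $g$ does.

Under (i), apply Lemma 7 to $N'$ inside $M'$, with $W=\{e,g\}$. Choose a $U_{2,4}$-restriction $D\ni g$ of $N'/J$. If $e$ is parallel in $M'/J$ to some $g'\in D$, then $g'\neq g$, and $\mathrm{cl}_{N'}(J\cup g')$ is a special hyperplane avoiding $g$. So $g$ lies in a balanced circuit.

Otherwise $M$ has a $U_{3,5}$-minor on $D\cup e$. A corresponding minor of $\Omega$ is linear by tameness. For every $t$, its section $e=t$ is a net that is a minor of $\Omega^t$. Lemma 4 again proves the claim.

We may thus label the alphabets so that all $\Omega^t$ are affine. For each circuit $C$, the affine hyperplanes $\Omega^t_C$ are equal or disjoint, hence parallel. The dual of a linear code is spanned by its vectors supported on circuits. Therefore
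$$\Omega^t=V+h(t)$$
for a single subspace $V$. We may assume $h(t_0)=0$ for some $t_0$.

**Step 2: two spaces $K\subseteq U$.** We define spaces $K\subseteq U\subseteq\mathbb F_p^{E(N)}$ such that the coordinate functionals on $U$ represent $N'$, and:

- (a) every vector of $U$ that vanishes on a special hyperplane lies in $K$;
- (b) if $\dim U/K\le1$, then $\Omega$ is linear.

In the deletion case, label so that $U=\Omega\backslash e$ is a subspace, and write $\Omega=\{(x,f(x)):x\in U\}$. Put
$$K=\{v\in U: f(x+v)=f(x)\text{ for all }x\in U\}.$$
This is a subspace because $p$ is prime, and (b) is clear. Call $v\in U$ a *cocircuit vector* if it is nonzero and vanishes on a hyperplane $H$ of $N$. Such vectors span $U$. The line $x+\mathbb F_pv$ consists of the words agreeing with $x$ on $H$. Hence:

($*$) If $H$ is special, $f$ is constant on every line of direction $v$. Otherwise $f$ is injective on every such line.

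This gives (a).

In the contraction case, put $U=V^\perp$ and
$$K=\{c\in U:c\cdot h(t)=0\text{ for all }t\}.$$
Property (a) holds because $\Omega^t_C$ does not depend on $t$ when $C$ is balanced. The sections are $p$ distinct cosets of $V$ inside $K^\perp$. If $\dim U/K\le 1$, they fill $K^\perp$, and labelling $t$ by its coset proves (b).

Under (ii), properties (a) and (b) finish the proof.

**Step 3: hypothesis (i).** Suppose $\dim U/K\ge2$. Let $W$ consist of two independent functionals on $U$ that vanish on $K$. Adjoin them to the representation of $N'$ and apply Lemma 7. We obtain $J$ and a $U_{2,4}$-restriction $D$ of $N'/J$ such that
$$\Pi=\{v\in U:v_J=0\}\quad\text{has dimension 2,}\qquad \Pi\cap K=0 .$$
By (a), no special hyperplane contains $J$. So in $M'/J$ the element $e$ is neither a loop nor parallel to an element of $D$. Thus $D\cup e$ is a $U_{2,5}$-restriction of $M'/J$. In each case we now find a nonzero vector in $\Pi\cap K$, a contradiction.

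*Deletion case.* Each coset of $\Pi$ gives a $U_{2,5}$-minor of $\Omega$ on $D\cup e$. This minor is linear, and by Lemma 4 it induces our affine structures on $D$. So on each coset of $\Pi$, the level sets of $f$ are parallel lines.

Let $v$ be a cocircuit vector. Let $\ell\subseteq x+\Pi$ and $\ell'\subseteq x+v+\Pi$ be level sets for the same value. By ($*$), the lines $\ell+v$ and $\ell'$ are equal or disjoint, and hence parallel. Since cocircuit vectors span $U$, the direction is the same in all cosets. It therefore lies in $\Pi\cap K$.

*Contraction case.* Delete $J$ from $\Omega$, and fix the coordinates in $E(N)-(J\cup D)$ to zero. This gives a code $\Omega'$ for $U_{3,5}$ on $D\cup e$. Its section $e=t$ has $p^2$ words, which satisfy
$$c_D\cdot x=c\cdot h(t)\qquad(c\in\Pi).$$
The map $c\mapsto c_D$ is injective on $\Pi$, so the section at $t_0$ is exactly the annihilator of $\{c_D:c\in\Pi\}$. By tameness and Lemma 4, $\Omega'_D$ is an affine hyperplane of $\mathbb F_p^D$. It contains that annihilator, so its equation is $c_D\cdot x=0$ for some nonzero $c\in\Pi$. Then $c\cdot h(t)=0$ for all $t$, so $c\in K$. ∎

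## 5. Codes for $P_7$

The rank-3 matroid $P_7$ is 3-connected and non-binary. It has a *tip* $t$, three triangles $\{t,x_i,y_i\}$ called *legs*, and two further triangles $X=\{x_1,x_2,x_3\}$ and $Y=\{y_1,y_2,y_3\}$. We use the same letters for elements and their values.

In a code $\Omega$ for $P_7$, each value of $t$ gives a triple $\varphi_t$ of bijections $\varphi_{t,i}:Q_{x_i}\to Q_{y_i}$. This triple maps the Latin square $L=\Omega_X$ onto $\Omega_Y$, and
$$\Omega=\{(t,x,\varphi_tx):x\in L\}.$$
For each $i$ the family $(\varphi_{t,i})_t$ is *sharply transitive*: exactly one member sends a given symbol to a given symbol. Conversely, such data define a code for $P_7$, since every triple other than a triangle then determines the word.

Identify $Q_{y_i}$ with $Q_{x_i}$ so that some $\varphi_{t_0}$ is the identity. The $\varphi_t$ then generate a group $G$ of automorphisms of $L$, transitive on each alphabet. Up to isomorphism, $G$ is unaffected by changing $t_0$ or exchanging $X$ and $Y$.

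A *Steiner square* is a relabelling of $\{(a,b,a\circ b)\}$ on $\mathbb F_2^d-\{0\}$, $d\ge3$, where $a\circ a=a$ and $a\circ b=a+b$ for $a\ne b$. This square is symmetric in its three coordinates.

**Lemma 9.** *In suitable labellings, exactly one of the following holds.*

- **Type A:** *$|G|=p$ and $\varphi_t(x)=x+(t,t,t)$.*
- **Type B:** *$G$ is the group of translations by the vectors of coordinate sum zero, and $L$ is an orbit of $G$.*
- **Type C:** *$G$ is non-solvable and acts faithfully, in the same way on all three alphabets. The square $L$ is $\{(a,b,a\circ b)\}$, and it is the only $G$-invariant Latin square.*

*Proof.* Suppose $G$ is solvable. By (F5), we can label so that it acts affinely on each alphabet. For $t\ne t_0$, the map $\varphi_{t,i}$ has no fixed point, so it is a translation. Thus $G$ is a group of translations acting freely on $L$, and $|G|\in\{p,p^2\}$. If $|G|=p$, the $\varphi_t$ exhaust $G$, and rescaling gives type A. If $|G|=p^2$, then $L$ is a coset of $G$. Its equation has three nonzero coefficients, and rescaling gives type B.

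Suppose $G$ is not solvable. By Lemma 5(1), its kernel on each alphabet has order 1 or $p$. A kernel of order $p$ would be a regular normal subgroup on another alphabet. The action there would be affine, making $G$ solvable. So all three actions are faithful.

Let $S$ be the socle of $G$. By (F5), two of its three actions are equivalent. A point stabilizer thus fixes a symbol in two alphabets, and hence in the third. So we can identify all three alphabets $S$-equivariantly. Each point stabilizer of $S$ fixes only one symbol and $G$ normalizes $S$, so the three actions of $G$ also coincide.

Let $*$ be the operation of any $S$-invariant Latin square. The symbol $a*a$ is fixed by $S_a$, so it equals $a$. For $a\neq b$, the symbol $a*b$ therefore differs from $a$ and $b$, and it is fixed by $S_{a,b}$. By (F5), $S=PSL_d(2)$ and $*=\circ$. ∎

Fixing $x_1=a$ gives a net $O$ with coordinates $u=\{t,y_1\}$, $v=\{x_2,x_3\}$, $y_2$ and $y_3$. We say that $\Omega$ *covers $O$ with flag $(u,v)$*. Any element other than the tip can play the role of $x_1$. Then $u$ is the parallel class of the tip, and $v$ is the other class of size two. Note that $O\backslash v=L$.

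**Lemma 10.**

1. *In type A, $O$ has a $v$-translation, which adds 1 to $t,y_1,y_2,y_3$. If $O$ is linear, so is $\Omega$.*
2. *In type B, $O$ has a $u$-translation and is not linear. In particular it has no $v$-translation.*
3. *In type C, $O$ has no translation, $O\backslash v$ is a Steiner square, and $O\backslash u$ is not.*

*Proof.* (1) The first assertion is clear. If $O$ is linear, so is $L$. By Lemma 4, the automorphism $x\mapsto x+(1,1,1)$ preserves the affine structures of $L$. It has order $p$, so it is a translation in each of them. Hence $L$, and therefore $\Omega$, is affine in the labellings of Lemma 9.

(2) Adding $(0,1,-1)$ to both $x$ and $y$ is a $u$-translation. The words with a given $v$-symbol project to a set $\{\varphi_tx:t\in Q_t\}\subseteq L$. If $O$ were linear, this set would be a line by Lemma 4, forcing $|G|=p$. The last assertion follows from Lemma 5(3).

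(3) The projections of $O$ on $\{u,v,y_2\}$ and $\{u,v,y_3\}$ are legs of $\Omega$. By Lemma 5, a translation of $O$ would make one of these legs linear. Then $G$ would act on the corresponding alphabet as a group of order $p$, which is false.

It remains to consider $O\backslash u$. The symbol $x_2=b$ gives the bijection $\tau_b:\varphi_t(b)\mapsto\varphi_t(a\circ b)$ from $Q_{y_2}$ to $Q_{y_3}$. We have $\tau_a=\mathrm{id}$ and $\tau_{a\circ b}=\tau_b^{-1}$. So the family $\mathcal T=\{\tau_b\}$ has the following property, which is invariant under relabelling:
$$\delta\,\mathcal T^{-1}\delta=\mathcal T\quad\text{for some }\delta\in\mathcal T .$$
For a Steiner square, the corresponding family consists of the involutions $\rho_b:c\mapsto b\circ c$. For any $a\neq b$, the map $\rho_a\rho_b\rho_a$ fixes $a+b$, so the only member it could equal is $\rho_{a+b}$. But it sends $c\notin\langle a,b\rangle$ to $b+c$, not to $a+b+c$. So the property fails for Steiner squares. ∎

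## 6. The excluded minors

**Proposition 11.** *Every code for $F_7$, $F_7^*$, $F_7^-$, $(F_7^-)^*$, $M_8$, $\Delta_T(M_8)$, $P_8$ or $M_8^*$ is linear.*

These matroids have no $U_{2,5}$- or $U_{3,5}$-minor, so all their codes are tame.

### 6.1. The Fano and non-Fano matroids and their duals

Each of $F_7$ and $F_7^-$ extends $M(K_4)$ by an element that lies on two disjoint two-point lines. Since $M(K_4)$ is self-dual, Lemma 6 and Proposition 8(ii) settle all four cases.

### 6.2. The matroids $M_8$ and $\Delta_T(M_8)$

The matroid $M_8$ has ground set $\mathbb Z_8$ and triangles $\{i,i+1,i+3\}$. Each $M_8\backslash i$ is a copy of $P_7$ with tip $i+4$. Take $T=\{0,1,3\}$. For $i\in T$, the matroid $\Delta_T(M_8)/i$ is $M_8\backslash i$ with the other two elements of $T$ interchanged.

Let $\Omega$ be a code for either matroid. For $i\in T$, let $\Omega^i$ be $\Omega\backslash i$ in the first case, and any section at $i$ in the second. Each $\Omega^i$ has the same projection on $E-T$ as $\Omega$; in the second case this is because $E-T$ is a hyperplane.

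Fix a value of coordinate 2 and project on $\{4,5,6,7\}$, obtaining a net $O$. The triangles of $M_8$ through 2 are $124$, $235$ and $702$. So $\Omega^0,\Omega^1,\Omega^3$ cover $O$ with the respective flags
$$(4,5),\qquad(5,7),\qquad(7,4).$$

Apply Lemma 10. If one of the three codes has type C, then $O$ has no translation, so all three have type C. Then $O\backslash5$ both is and is not a Steiner square, which is impossible.

So each flag contains a coordinate for which $O$ has a translation. At least two coordinates therefore have translations, and $O$ is linear by Lemma 5(3). Hence every $\Omega^i$ has type A and is linear. By Proposition 8(i), $\Omega$ is linear.

### 6.3. The matroid $P_8$

This is the rank-4 matroid of a cube with one face rotated through $45^\circ$. Number its vertices by angle. The ground set is then $\mathbb Z_8$, and the non-spanning circuits are $0246$, $1357$ and the eight sets $\{i,i+1,i+3,i+4\}$. The maps $i\mapsto ai+b$ with $a$ odd are automorphisms. Each $P_8/i$ is a copy of $P_7$ with tip $i+4$. Let $\Omega$ be a code for $P_8$.

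*Types of sections.* A section at 0 and a section at 1 cover a common net, with opposite flags $(\{3,4\},\{5,6\})$ and $(\{5,6\},\{3,4\})$. Lemma 10 excludes the pairs of types BB, BC, CB and CC. So one of the two sections has type A.

By symmetry, the same holds for any section at an even element and any section at an odd element. After a rotation, we may therefore assume that all sections at even elements have type A.

*Affine structures.* For even $i$ and $s\in Q_i$, Lemma 9 gives affine structures $\alpha_j(i,s)$ on the alphabets $Q_j$, $j\ne i$, in which the three legs of the section $i=s$ are affine.

A section at 0 and a section at 2 cover a common net, both with flag $(\{4,6\},\{3,7\})$. By Lemmas 5(1) and 10(1), the $v$-translations of this net determine the affine structures at $1,4,5,6$ for both sections. Rotating, we get, for even $i$ and all $s,s'$,
$$\alpha_j(i,s)=\alpha_j(i+2,s')\qquad\text{whenever } j-i\in\{1,4,5,6\}.\tag{1}$$
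It follows that $\alpha_j(i,s)=\alpha_j(i)$ does not depend on $s$, and that for even $j$ it does not depend on $i$.

Let $C=\{0,4,k,l\}$ be one of the circuits $0134$, $0457$, $0246$. Fixing coordinate 0 gives $p$ disjoint Latin squares on $\{4,k,l\}$. They are all affine in the structures $\alpha(0)$, so they are parallel. Thus $\Omega_C$ has an equation
$$a\omega_4+b\omega_k+c\omega_l=\kappa(\omega_0)$$
with $\kappa$ a bijection, and so $\Omega_C$ is linear. Its sections at 4 are legs of sections of $\Omega$ at 4. By Lemma 4, $\alpha_k(4)=\alpha_k(0)$, $\alpha_l(4)=\alpha_l(0)$, and $\kappa$ is affine in $\alpha_0(4)$.

Together with (1), this shows that $\alpha_j(i)$ does not depend on $i$ for any $j$. In these common structures, the 4-circuits containing $\{0,4\}$ have affine equations. By symmetry, so do those containing $\{2,6\}$. The circuits $0134$, $0246$, $2356$ and $1267$ successively express $\omega_3,\omega_6,\omega_5,\omega_7$ as affine functions of the values on the basis $\{0,1,2,4\}$. So $\Omega$ is linear.

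### 6.4. The matroid $M_8^*$

*Codes for $P_7^*$.* This matroid has rank 4. Its non-spanning circuits are $X\cup t$, $Y\cup t$ and the sets $\{x_i,y_i,x_j,y_j\}$. Given a code for it, we recover a hidden coordinate by the standard common-information argument.

Put $R_i=Q_{x_i}\times Q_{y_i}$, and let $\{i,j,k\}=\{1,2,3\}$. For $w\in R_i$, let $B_j(w)\subseteq R_j$ be the set of the $p$ values that occur together with $w$. The $p^2$ words containing $w$ realize every pair in $B_j(w)\times B_k(w)$. So for $w'\in B_k(w)$ we have $B_j(w)\subseteq B_j(w')$, with equality by size.

A word with values $w_1,w_2,w_3$ therefore determines a box $B_1\times B_2\times B_3$, where $B_j=B_j(w_i)=B_j(w_k)$. Any one value $w_i$ determines this box. This is clear for $B_j$ and $B_k$. It holds for $B_i$ because each member of $B_j$ occurs with each member of $B_k$.

Consequently, the projection of the code on $X\cup Y$ is a union of $p$ boxes whose $i$th sides partition $R_i$. Each side is the graph of a bijection, because $\{x_i,x_j,y_j\}$ and $\{y_i,x_j,y_j\}$ are independent. Indexing the boxes by $z$, the code is
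$$t=F(x),\qquad y=\varphi_zx\qquad(x,z\text{ arbitrary}),$$
with each family $(\varphi_{z,i})_z$ sharply transitive.

Fixing $t$ leaves Latin squares on $X$ and $Y$. Adjoining $z$ as a tip thus gives a code for $P_7$, whose group $G$ does not depend on $t$. All $p$ level sets of $F$ are $G$-invariant Latin squares, so type C is impossible. There remain two types:

- **A:** $y=x+(z,z,z)$, and $F$ is invariant under adding $(1,1,1)$.
- **B:** each $\varphi_z$ is a translation, and $F$ is an injective function of $x_1+x_2+x_3$.

*Codes for $M_8^*$.* Let $\Omega$ be such a code, and fix a word $\omega$. Let $\Omega^k$ be the section at $k$ through $\omega$. It is a code for $P_7^*$ with $t=k+4$. Call the sets $\{i,i+4\}$ *antipodal pairs*.

For $k\notin\{i,i+4\}$, let $O(i,k)$ be the minor obtained by fixing $i$, $i+4$ and $k$ at $\omega$. Viewed from $\Omega^i$, it is the net of Lemma 10. Since $z$ is not an element of $M_8^*$, the class $v$ is its unique parallel pair. Hence:

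($**$) If $\Omega^i$ has type A, then $O(i,k)$ has a $v$-translation. If $\Omega^i$ has type B, then $O(i,k)$ has no $v$-translation and is not linear.

Now view $O(i,k)$ from $\Omega^k$. The three antipodal pairs avoiding $k$ partition $X\cup Y$ and lie in no triangle of $M_8$. So they have the form $\{x_a,y_b\}$ with $a\ne b$, and the three index sets $\{a,b\}$ are distinct. If $\{i,i+4\}=\{x_a,y_b\}$ and $c$ is the third index, the coordinates of $O(i,k)$ are $v=\{x_b,y_a\}$, $x_c$, $y_c$ and $t$.

If $\Omega^k$ has type B, adding 1 to $x_c$ and $y_c$ induces a $v$-translation of $O(i,k)$. By ($**$), $\Omega^i$ then has type A for every $i\notin\{k,k+4\}$. So some antipodal pair $\{m,m+4\}$ contains every index of type B.

Take $k$ outside this pair, so that $\Omega^k$ has type A. Let $O_k$ be the net on $\mathbb F_p^3/\langle(1,1,1)\rangle$ with coordinates
$$x_1-x_2,\qquad x_2-x_3,\qquad x_3-x_1,\qquad F(x).$$
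Sending a word to the class of $x$ identifies each $O(i,k)$ with $O_k$, and $v$ corresponds to $x_a-x_b$. By ($**$), the two antipodal pairs containing neither $k$ nor $m$ give translations of $O_k$ for two different coordinates. So $O_k$ is linear. By Lemma 4, $F$ is affine after relabelling $Q_t$, and so $\Omega^k$ is linear.

Since $O(m,k)=O(m+4,k)\cong O_k$ is linear, ($**$) shows that $\Omega^m$ and $\Omega^{m+4}$ also have type A. The argument therefore applies to every $k$. As $\omega$ was arbitrary, all sections of $\Omega$ are linear. By Proposition 8(i), $\Omega$ is linear. This completes the proof of Proposition 11. ∎

## 7. Proofs of the theorems

**Proof of Theorem 2.** (1) The matroid $M$ has a minor $M_0$ from the list (F4). Every tame code for $M_0$ is linear, by definition or by Proposition 11. Since $M_0$ has such a code, it is $\mathbb F_p$-representable. So it is neither $F_7$ nor $F_7^*$, and is therefore non-binary. Take a chain from a copy of $M_0$ to $M$ as in (F3). By induction and Proposition 8(i), every tame code for each member of the chain is linear.

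(2) Suppose $M$ has a tame code but is not $\mathbb F_p$-representable. Take a minor-minimal non-representable minor. It is 3-connected, because $\mathbb F_p$-representability is preserved by direct sums and 2-sums. It is not near-regular, and it has a tame code. This contradicts (1).

(3) Every code for such a matroid is tame, so (2) applies. ∎

**Proof of Theorem 1.** By (F6), every 7-ary code is tame. By Theorem 2(2), every 7-entropic matroid is $\mathbb F_7$-representable. Conversely, the row space of an $\mathbb F_7$-representation is a 7-ary code. ∎

**Proof of Theorem 3.** By (F6) and Theorem 2(1), two cases remain: $M$ is regular, or $p=5$ and $M$ is near-regular and non-binary.

We first show that codes for wheels of rank at least 3 are linear, as are 5-ary codes for whirls. The rank-2 whirl is covered by (F6). In higher rank, write the triangles around the wheel or whirl as $\{s_i,a_i,s_{i+1}\}$, where the spokes $s_i$ form a basis.

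Contract all rim elements except $a_{i-1}$, $a_i$ and, for a wheel, $a_{i+1}$. The result simplifies to $U_{2,4}$ for a whirl and to $M(K_4)$ for a wheel. The corresponding minor of the code is linear by (F6) or Lemma 6. Both triangles through $s_i$ remain triangles, so their Latin squares are unchanged. These squares are thus linear and induce the same affine structure on $Q_{s_i}$. Hence all these triangles are simultaneously affine, and the code is linear.

If $p=5$ and $M$ is non-binary, apply (F3) to a largest whirl minor and use Proposition 8(i).

If $M$ is regular, it has an $M(K_4)$-minor [Ox, Chapter 12]. Apply (F3) to a largest wheel minor. It suffices to check hypothesis (ii) of Proposition 8 when $M'$ is regular.

Representations of a binary matroid over a given field are projectively unique [Ox, Chapter 6]. So every $\mathbb F_p$-representation of $N'$ extends to $M'$, and the vector $e$ lies in the span of each special hyperplane. Suppose these spans also shared a vector $w$ independent of $e$. Replacing $e$ by $e+\theta w$, with $\theta\in\mathbb F_{p^2}-\mathbb F_p$, would give another representation of $M'$ over $\mathbb F_{p^2}$. The two representations agree on the connected spanning restriction $N'$, so a projective equivalence between them would be scalar. This is impossible, since $e$ and $e+\theta w$ are not proportional.

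The spans therefore meet exactly in $\langle e\rangle$. This contains no element of $N'$, because $M'$ is simple. So (ii) holds. ∎
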